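# Gaussian Orthogonal Statistics for Random Quantum Billiards

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that the random billiard ensemble of Pedersen and Jackson has the local statistics of the Gaussian orthogonal ensemble at high energy, as they observed numerically. The proof treats the untruncated operator and allows arbitrary subgaussian matrix elements. It applies at fixed energy and at fixed level number, and it gives the spacing distribution of almost every single realization. We also find the mean profile of the eigenfunctions at high energy. It rises with the golden ratio as exponent and falls off as an inverse cube, in place of the exponents $2$ and $-4$ suggested by perturbation theory.

## I. Introduction

The levels of a chaotic billiard are expected to be correlated like those of the Gaussian orthogonal ensemble (GOE) [1]. A billiard, however, is a single positive operator with infinitely many levels, whereas the GOE is a sequence of finite matrices. Pedersen and Jackson [2] proposed an intermediate object, the random billiard ensemble (RBE). It keeps the form of the conformal mapping method and makes the Gram–Schmidt coefficients of the overlap matrix random. They found numerically, using levels up to number 60, that its spacing distribution and spectral rigidity agree with the GOE. They also gave perturbative estimates for its eigenfunctions.

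We know of no proof of this agreement, and the available theorems do not apply. Universality is known for Wigner matrices [3,4] and for matrices of Wigner type [5], and there is a local law for Gram matrices with a variance profile [6]. These results concern finite matrices with uniformly small variances and a uniform connectivity condition. The RBE is infinite and triangular, and its variances decay as a power. For finite triangular matrices the global density is known [7], and certain complex Gaussian cases are exactly solvable [8]. GOE statistics have recently been obtained for random regular graphs [9] and weakly disordered Anderson models [10], again for growing finite systems. For random perturbations of Schrödinger operators near chaotic energy levels, ref. [11] treats smoothed statistics.

Here we prove GOE statistics for the RBE down to the individual spacing. The mechanism is that the rows of the model beyond number $E^{4/3-\delta}$ act on the levels near energy $E$ like a small GOE perturbation. We can then use the relaxation theorems of Landon, Sosoe and Yau [12,13], to which ref. [10] also reduces its problem. Several of our tools are borrowed. Section IV is a discrete version of the method of characteristics [14,15]. Section V uses the replacement method and a delocalization argument of the kind found in [4], together with smoothed counting functions as in [16].

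The model and the results are stated in section II. Section III treats convergence and the continuum limit, and section IV the level density on short intervals. GOE statistics are proved in section V and the eigenfunction profile in section VI. Section VII contains a discussion.

## II. The Model and the Results

Let $\xi_{k\ell}$, $1\le \ell\le k$, be independent real variables with mean $0$, variance $1$ and $\mathbb E\exp(\xi_{k\ell}^2/C_\xi)\le2$. Let $\epsilon_k>0$ be any deterministic sequence with $\epsilon_k/k\to1$. Let $R$ be the lower triangular matrix with elements $\xi_{k\ell}/\sqrt k$, and put $\mathcal E=\mathrm{diag}(\epsilon_k)$.

The Schrödinger equation of ref. [2] is $\mathcal E\Phi=e\,RR^T\Phi$. When it is cut off at dimension $M$, its levels $e^{(M)}_1\le e^{(M)}_2\le\dots$ are the reciprocals of the nonzero eigenvalues of

$$h^{(M)}=\sum_{k\le M}a_k\,g_kg_k^T,\qquad a_k=\frac1{k\epsilon_k},\qquad g_k=(\xi_{k1},\dots,\xi_{kk},0,\dots)^T. \tag{1}$$

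We shall see that $h^{(M)}$ converges in norm to a compact operator $h=h^{(\infty)}$. Its levels are denoted $e_j$, and $d^{(j)}_\ell$ is the $\ell$-th coordinate of its $j$-th normalized eigenvector.

We write $\mathrm{Sine}_1$ for the bulk point process of the GOE at unit density. Its spacing distribution, the Gaudin–Mehta law, is denoted $P_{\rm GOE}$.

**Theorem 1.**

(a) *For $f_1,\dots,f_m\in C_c^\infty(\mathbb R)$,*
$$\lim_{E\to\infty}\mathbb E\prod_{i=1}^m\sum_jf_i(e_j-E)=\mathbb E\prod_{i=1}^m\sum_{x\in \mathrm{Sine}_1}f_i(x).$$
*Hence $\{e_j-E\}$ converges in law to $\mathrm{Sine}_1$, and the spectral rigidity $\Delta_3$ on any window of fixed length at $E$ converges to its GOE value.*

(b) *As $j\to\infty$, the spacing $e_{j+1}-e_j$ converges in law to $P_{\rm GOE}$.*

(c) *Almost surely, $n^{-1}\sum_{j\le n}\delta_{e_{j+1}-e_j}$ converges weakly to $P_{\rm GOE}$.*

No unfolding is needed, because of the next result. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(N^{-D})$ for every $D$.

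**Theorem 2.** *Fix $\delta,\varepsilon\in(0,1)$ and $C_0>1$, and let $N^{1+\delta}\le K\le\infty$. W.o.p., every interval $I\subset[N/C_0,C_0N]$ with $|I|\ge N^\delta$ contains between $(1-\varepsilon)|I|$ and $(1+\varepsilon)|I|$ of the levels $e_j^{(K)}$.*

**Theorem 3.** *There is a positive real-analytic probability density $\mathcal P$ on $(0,\infty)$, independent of the laws of the $\xi_{k\ell}$ and of the $\epsilon_k$, with the following properties. Almost surely, for all $0<x_1<x_2$,*
$$\lim_{\ell\to\infty}\ \sum_{j:\ x_1\le \ell/j\le x_2}\big(d_\ell^{(j)}\big)^2=\int_{x_1}^{x_2}\mathcal P(x)\,\frac{dx}x .$$
*Moreover, for some $c_1>0$,*
$$\mathcal P(x)\sim c_1x^{(1+\sqrt5)/2}\quad(x\to0),\qquad \mathcal P(x)\sim\frac1{3x^3}\quad(x\to\infty).$$

Thus $(d^{(j)}_\ell)^2$ is on average $j^{-1}\mathcal P(\ell/j)$.

In ref. [2] the $\epsilon_k$ form a Poisson process, so that $\epsilon_k/k\to1$ almost surely. The theorems apply to almost every such sequence. The convergences in law and the almost sure statements therefore hold for the joint ensemble too.

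A statement containing $o(1)$ holds w.o.p. if it does so with any fixed error $\varepsilon>0$. Estimates depend on the laws of the $\xi_{k\ell}$ only through $C_\xi$. For a vector $g$ of such variables and deterministic $Q$ and $y$, we use the Hanson–Wright inequality and its small-ball corollary [17]:

$$\begin{aligned}
\mathbb P\big(|g^TQg-\mathrm{Tr}\,Q|>x\|Q\|_{\rm HS}\big)&\le Ce^{-cx},\\
\mathbb P\big(|Qg-y|<\tfrac12\|Q\|_{\rm HS}\big)&\le2e^{-c\|Q\|_{\rm HS}^2/\|Q\|^2}.
\end{aligned}\tag{2}$$

We also use two standard bounds [18], valid outside probability $Ce^{-cm}$. An $m\times n$ matrix of such variables, some of which may be replaced by zero, has norm at most $C(\sqrt m+\sqrt n)$. If none is replaced and $n/m$ is small, its least singular value is at least $\sqrt m/2$.

## III. Convergence and the Continuum Limit

By the norm bound, the terms $2^iK<k\le2^{i+1}K$ of eqn. (1) have a sum of norm at most $C/(2^iK)$, outside probability $Ce^{-c2^iK}$. Hence $h$ exists, and outside probability $Ce^{-cK}$,

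$$\frac1{e_{K+1}}\le\|h-h^{(K)}\|\le \frac CK. \tag{3}$$

In particular, the number of levels below $E$ has moments $O(E^m)$, and $\|h\|\le CN$ w.o.p.

We next derive the usual variance-profile equations (cf. [19]). Take $\Lambda\in\{1,\infty\}$ and $M=\Lambda N$. Let $X$ consist of the first $M$ rows of $\sqrt N\mathcal E^{-1/2}R$, so that $X^TX=Nh^{(M)}$. Put $\alpha_k=Na_k$, and for fixed $u>0$ put
$$G=(X^TX+u)^{-1},\qquad \mathcal G=u(XX^T+u)^{-1}.$$

By the Schur formula, $1/G_{\ell\ell}-u$ is the quadratic form of column $\ell$ in the matrix $\mathcal G$ computed without that column. Likewise $1/\mathcal G_{kk}-1$ is the form of row $k$ in $G$ computed without that row. The forms have Hilbert–Schmidt norms $O(N\ell^{-3/2})$ and $O(Nk^{-3/2})$, and restoring the row or column is a bounded change of rank one. Applying eqn. (2) with $x=\ell^{1/10}$ or $k^{1/10}$, we get w.o.p., for all $k,\ell\ge N^{9/10}$,

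$$\frac1{G_{\ell\ell}}=u+\sum_{k\ge\ell}\alpha_k\mathcal G_{kk}+O(N^{-1/4}),\qquad 
\frac1{\mathcal G_{kk}}=1+\alpha_k\sum_{\ell\le k}G_{\ell\ell}+O(N^{-1/4}). \tag{4}$$

Since $0<G_{\ell\ell}\le1/u$, the functions $t\mapsto N^{-1}\sum_{\ell\le tN}G_{\ell\ell}$ are precompact for locally uniform convergence. Along any sequence of realizations satisfying eqn. (4), each limit $\Gamma$ obeys

$$Z(t)=u+\int_t^\Lambda\frac{ds}{s^2+\Gamma(s)},\qquad \Gamma(t)=\int_0^t\frac{ds}{Z(s)}, \tag{5}$$

and $1/G_{\ell\ell}\to Z(t)$ when $\ell/N\to t>0$.

These equations have a unique solution if $u\Lambda>1/2$. To see this, put
$$p=\Gamma/t^2,\qquad q=tZ,\qquad r=pq.$$
Since $Z$ decreases, $0<r\le1$. In the variable $\tau=\log t$,

$$\dot p=\frac{p(1-2r)}r,\qquad \dot r=\frac1{1+p}-r. \tag{6}$$

The quadrants $\{p\ge1,\,r\ge\frac12\}$ and $\{p\le1,\,r\le\frac12\}$ are invariant backwards in $\tau$. In either of them, $|r-\frac12|$ grows exponentially backwards unless the orbit is the fixed point $(1,\frac12)$. Such growth contradicts $0<r\le1$. As $q>\frac12$ near $t=\Lambda$, the whole orbit lies in $\{p<1,\ r>\frac12\}$.

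There $p$ decreases with $\tau$. Hence
$$r(\tau)=\int_0^\infty \frac{e^{-s}\,ds}{1+p(\tau-s)}$$
increases, and so does $q=r/p$. As $\tau\to-\infty$ the orbit converges, necessarily to the fixed point.

The Jacobian at that point is $\begin{pmatrix}0&-4\\-1/4&-1\end{pmatrix}$, with eigenvalues $(-1\pm\sqrt5)/2$. The orbit is therefore a specified branch of the unstable manifold of a saddle. The remaining freedom is a translation in $\tau$, which is fixed by $Z(\Lambda)=u$. This proves uniqueness, and with it convergence w.o.p.

From now on, $Z,\Gamma,p,q$ denote the solution for $\Lambda=\infty$, $u=1$. The unstable manifold is analytic, the flow on it is analytically linearizable, and its tangent is $(-4,\gamma)$. So near $t=0$ the function $q$ is a convergent power series in $t^\gamma$:

$$q(t)=\tfrac12+c_0t^\gamma+\cdots,\qquad \gamma=\frac{\sqrt5-1}2,\qquad c_0>0. \tag{7}$$

For general $u$ the solution is $\big(uZ(ut),u^{-2}\Gamma(ut)\big)$. Taking $N=\ell$ gives, w.o.p.,

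$$\big[(\ell h+u)^{-1}\big]_{\ell\ell}=1/q(u)+o(1). \tag{8}$$

Define $\sigma$ on $(\frac12,\infty)$ by $\sigma(q(t))=p(t)$. The case $\Lambda=1$ gives, w.o.p.,

$$M^{-1}\mathrm{Tr}\,(Mh^{(M)}+q)^{-1}=\sigma(q)+o(1), \tag{9}$$

where the trace is over $\mathbb R^M$. By Vitali's theorem, $\sigma$ extends analytically to $\mathbb C\setminus(-\infty,0]$, and eqn. (9) holds locally uniformly there.

Write $\sigma=1/q+v/q^2$, so that $v=q(r-1)$. Eqn. (6) becomes

$$(q^2+v)\,v'(q)=-(q+2v), \tag{10}$$

and this identity persists in the cut plane. For real $q\ge1$ we have $-q/2\le v\le0$. Hence $|v'|\le2/q$ and $v=O(\log q)$. On a large circle, eqn. (10) gives $v'=-1/q+O(|q|^{-2}\log|q|)$ for as long as $v=O(\log|q|)$. Integrating from the positive axis, we conclude that

$$v(q)=v(|q|)-i\arg q+O(|q|^{-1}\log|q|),\qquad|\arg q|<\pi. \tag{11}$$

## IV. Level Densities on Short Intervals

We now prove Theorem 2. By eqn. (3) we may assume $K\le N^3$. After changing $N$ by constant factors and decreasing $\delta$, we may assume $I\subset[N/2,2N]$.

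Fix a large integer $L$. The constants in this section do not depend on it. Put $k_0=LN+1$ and $\eta_*=N^{-1+\delta/2}$. Let $G_k(z)$ be the resolvent of $Nh^{(k-1)}$, regarded as a $k\times k$ matrix, and set
$$S_k=\mathrm{Tr}\,G_k,\qquad U_k=S_k+k/z.$$
The rank-one formula reads

$$S_{k+1}(z)=S_k(z)-\frac1z-\frac{\alpha_k\,g_k^TG_k^2g_k}{1+\alpha_k\,g_k^TG_kg_k}. \tag{12}$$

Consider the rectangle
$$\mathcal D=\{\tfrac18\le\mathrm{Re}\,w\le8,\ L^{-4}\le \mathrm{Im}\,w\le L^{-2}\}.$$
By eqn. (9), $U_{k_0}(w)/N=v(-Lw)/w^2+o(1)$ on $\mathcal D$ w.o.p. Eqn. (11) then gives

$$\frac{\mathrm{Im}\,U_{k_0}(w)}N=\frac\pi{(\mathrm{Re}\,w)^2}+O\Big(\frac{\log L}L\Big),\qquad|S_{k_0}(w)|\le9k_0,\qquad \mathrm{Im}\,S_{k_0}(w)\asymp N. \tag{13}$$

*Characteristics.* For fixed $w\in\mathcal D$, define
$$z_{k_0}=w,\qquad z_{k+1}=z_k+\theta_k,\qquad\theta_k=\frac{\alpha_k}{1+\alpha_kS_k(z_k)}.$$
Write $\eta_k=\mathrm{Im}\,z_k$ and $y_k=\mathrm{Im}\,S_k(z_k)$. Stop when $\eta_k<\eta_*/4$, or $|S_k(z_k)|>20k$, or $k=K+1$. Before that time we have $\alpha_k|S_k|\le C/L$, $|\theta_k|\asymp\alpha_k$, $|z_k-w|\le C/L$, and

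$$\eta_k-\eta_{k+1}=|\theta_k|^2y_k\asymp\alpha_k^2y_k. \tag{14}$$

Drop the index $k$ for a moment. Within distance $\eta/2$ of $z_k$,
$$|S'|+\|G\|_{\rm HS}^2\le Cy/\eta,\qquad |S''|\le Cy/\eta^2,\qquad\|G^2\|_{\rm HS}^2\le Cy/\eta^3 .$$
Also $\alpha y\le C/L$ and $\alpha^2y/\eta\le C/(N\eta_*)$.

Evaluate eqn. (12) at $z_{k+1}$, which is independent of $g_k$. At that point put
$$Q_1=g^TGg-S,\qquad Q_2=g^TG^2g-S',\qquad \tilde\theta=\frac{\alpha}{1+\alpha S}=\theta+O(\alpha^3y/\eta).$$
The last fraction in eqn. (12) is $\tilde\theta(S'+Q_2)/(1+\tilde\theta Q_1)$, and $\tilde\theta Q_1=o(1)$ w.o.p. by eqn. (2). On the other hand,
$$S_k(z_{k+1})-S_k(z_k)=\theta S'+O(\alpha^2y/\eta^2).$$
The terms $\theta S'$ cancel, and we are left with
$$S_{k+1}(z_{k+1})-S_k(z_k)=-\frac1{z_{k+1}}-\big(\tilde\theta Q_2-\tilde\theta^2S'Q_1\big)+O\Big(\frac{\alpha^2y}{\eta^2}\log^4N\Big).$$

By eqn. (14), the error terms add up to $O(\eta_*^{-1}\log^4N)$. The bracket is a martingale difference. By eqn. (2) it is conditionally subexponential on the scale $C(\alpha^2y/\eta^3)^{1/2}$, and by eqn. (14) the squares of these scales add up to at most $C\eta_*^{-2}$. The exponential martingale inequality bounds its partial sums by $\eta_*^{-1}\log^2N$ w.o.p. Thus, up to the stopping time,

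$$S_k(z_k)=S_{k_0}(w)-\sum_{i=k_0+1}^k\frac1{z_i}+o(N). \tag{15}$$

Since $|z_i|\ge1/9$, the condition $|S_k|>20k$ never causes a stop. Taking imaginary parts gives

$$cN\le y_k\le C(N+kL^{-2}). \tag{16}$$

In one step, the distance between two nearby paths is multiplied by at most $1+C\alpha_k^2y_k/\eta_k$. By eqn. (14), the product of these factors is at most $\eta_*^{-C}$. A union bound over a polynomially fine grid therefore gives eqns. (15) and (16) for all $w\in\mathcal D$ at once, for as long as $\eta_k\ge\eta_*/3$.

*Reaching a given point.* Interpolate each path linearly, and end it at time $K+1$ or when it reaches height $\eta_*/2$. The height is strictly decreasing, so the endpoint depends continuously on $w$.

By eqns. (14) and (16), a path from the top edge of $\mathcal D$ descends by at most $CL^{-3}$, and so ends above $\eta_*$. A path from the bottom edge would descend by $cL^{-3}>L^{-4}$ before time $2k_0$, and so ends at height $\eta_*/2$. Real parts move by at most $C/L$. By the Poincaré–Miranda theorem, for every $x\in[\frac14,4]$ some path has $z_{K+1}=x+i\eta_*$.

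On this path $\eta_k\le\eta_*+CN^2/(Lk^2)$, again by eqns. (14) and (16). Summation by parts in eqn. (15) gives
$$U_{K+1}(x+i\eta_*)-U_{k_0}(w)=-\sum_k\frac{k\theta_k}{z_kz_{k+1}}+o(N).$$
The imaginary part of the sum is bounded by
$$C\sum_kk(\alpha_k^2y_k+\alpha_k\eta_k)\le CNL^{-2}+CN\eta_*\log N.$$
Since $L$ is arbitrary, eqn. (13) yields $\mathrm{Im}\,U_{K+1}(x+i\eta_*)/N=\pi/x^2+o(1)$.

*Counting.* Let $\mu_j$ be the eigenvalues of $Nh^{(K)}$. At $z=x+i\eta_*$,
$$\mathrm{Im}\,U_{K+1}=\eta_*\sum_j\big(|\mu_j-z|^{-2}-|z|^{-2}\big).$$
Eqn. (3) gives $\sum_j\min(\mu_j,1)\le CN\log N$ w.o.p. This bounds all the remaining terms in
$$\frac1N\sum_{\mu_j\in[1/8,8]}\frac{\eta_*}{(\mu_j-x)^2+\eta_*^2}=\frac\pi{x^2}+o(1),\qquad x\in[\tfrac14,4].$$
In particular, an interval of length $\eta_*$ in $[\frac14,4]$ contains $O(N\eta_*)$ eigenvalues. Now integrate over $\{x:N/x\in I\}$. The number of levels in $I$ is $(1+o(1))|I|+O(N\eta_*\log N)$, which proves Theorem 2. ∎

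Together with eqn. (3), the theorem shows that $e_j^{(K)}=(1+o(1))j$ w.o.p. for $j\asymp N$. In particular $e_j/j\to1$ almost surely.

## V. The Level Spacing Distribution and the Spectral Rigidity

Fix a small $\delta>0$, and put
$$\kappa=\sqrt\delta,\quad\eta=N^{-\kappa},\quad K=\lceil N^{4/3-\delta}\rceil,\quad M=N^3,\quad H=N^2h^{(M)},\quad b_k=N^2a_k .$$
Constants $C$ in exponents do not depend on $\delta$, which is chosen last. The eigenvalues $\lambda_1\ge\lambda_2\ge\dots$ of $H$ satisfy $\lambda_j=N^2/e_j+O(1/N)$ w.o.p. Their mean spacing near $N$ is of order one.

### Observables

We consider two kinds of observable $\mathcal O$.

- **(A)** With $N=\lceil E\rceil$, take $\mathcal O=\prod_{i\le m}\sum_jf_i(N^2/\lambda_j-E)$.
- **(B)** With $N\le j\le2N$ and $F\in C_c^\infty(\mathbb R)$, take $\mathcal O=F\big((j/N)^2(\lambda_j-\lambda_{j+1})\big)$.

By Theorem 2 and eqn. (3), these agree with the quantities in Theorem 1 up to $o(1)$, both w.o.p. and in mean. Let $\mathcal F$ be the $\sigma$-field generated by $g_1,\dots,g_K$.

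**Proposition.** *W.o.p., $\mathbb E[\mathcal O\,|\,\mathcal F]$ equals its GOE value up to $o(1)$, uniformly in $j$.*

An event of overwhelming probability has, w.o.p., overwhelming conditional probability. All the observables used below are polynomially bounded, so exceptional events can be ignored.

Call a symmetric matrix *regular* if the following hold:

- every interval of length $N^{5\delta}$ in $[N/4,4N]$ contains $\asymp N^{5\delta}$ eigenvalues;
- $\sum_i\min(|\lambda_i|,N)\le CN^2\log N$;
- $\lambda_i=(1+o(1))N^2/i$ for $N\le i\le2N+1$.

W.o.p. $H$ is regular, and it remains so if one term of eqn. (1) is deleted.

Let $J=[N/3,3N]$ and $n(x)=\#\{i:\lambda_i>x\}$. Let $\chi$ be smooth and supported in $[-1,1]$, with $\chi(0)=1$. For $f$ supported inside $J$, and $j$ as in (B),
$$\sum_if(\lambda_i)=\int_Jf'(x)n(x)\,dx,\qquad\lambda_j-\lambda_{j+1}=\int_J\chi(n(x)-j)\,dx .$$
Define $\mathcal O_\eta$ by replacing $n$ in these formulas with
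$$n_\eta(x)=\frac1\pi\sum_i\big[\arg(z-\lambda_i)-\arg z\big],\qquad z=x+i\eta .$$

For a regular matrix and $x\in J$,
$$|n_\eta(x)-n(x)|\le C\eta\log N+C\sum_{\lambda_i\in[N/4,4N]}\min\Big(1,\frac\eta{|\lambda_i-x|}\Big)\le N^{C\delta}.$$
Hence, in each integral, only an interval of length $N^{C\delta}$ contributes. Integrating the first bound over that interval gives $|\mathcal O-\mathcal O_\eta|\le N^{C\delta}\eta=o(1)$.

For the same reason, Taylor's formula takes the following form.

**(T)** *Let $n_\eta$ belong to a regular matrix, and replace it by $n_\eta+\zeta_0+\zeta$ with $|\zeta_0|,|\zeta|\le1$. Then $\mathcal O_\eta$ is a polynomial of degree two in $\zeta$, up to an error $N^{C\delta}\sup|\zeta|^3$. Its coefficients are measures on $J$ and $J^2$ of total mass at most $N^{C\delta}$.*

Finally, the resolvent $G(z)$ of a regular matrix splits in two. The part belonging to eigenvalues above $N/4$ has trace norm at most $N^{C\kappa}$. The rest has operator norm at most $C/N$.

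### A delocalization bound

**Lemma.** *W.o.p., every unit eigenvector $\Psi$ of $H$ with eigenvalue in $[N/4,4N]$ satisfies $\max_\ell\Psi_\ell^2\le CN^{-1/5}$. The same holds if one term of eqn. (1) is deleted.*

*Proof.* Write $H=NX^TX$ as in section III, and let $X^TX\Psi=\mu\Psi$. Put $k_1=\lceil N^{1.05}\rceil$ and $k_2=\lceil N^{1.1}\rceil$. Only rows beyond $k$ contribute to coordinates beyond $k$. So by eqn. (3) these coordinates of $\Psi$ have norm at most $CN/k$. This settles the case $\ell>k_2$.

For $\ell\le k_2$, let $c$ be column $\ell$ of $X$, and let $X'$ be $X$ with that column set to zero. Cover $[\frac14,4]$ by fixed intervals of length $N^{-1/2}$. Let $\Pi$ be the spectral projection of $X'^TX'$ on the one containing $\mu$. Its rank is $\asymp N^{1/2}$, by Theorem 2 and interlacing. Projecting the eigenvalue equation gives
$$|\Psi_\ell|\,|\Pi X'^Tc|\le N^{-1/2}.$$

By the argument just used, unit vectors $\varphi$ in the range of $\Pi$ have norm $O(N/k_1)=o(1)$ beyond coordinate $k_1$. Let $Y$ consist of the rows $k_2<k\le2k_2$ of $X'$. Since $\varphi_\ell=0$, the singular value bounds of section II give $|Y\varphi|^2\asymp N/k_2$ for all such $\varphi$.

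The entries of $c$ in these rows are independent of $X'$ and have variance $\asymp N/k_2^2$. Condition on everything else and apply the small-ball bound to each covering interval. W.o.p., $|\Pi X'^Tc|^2$ is bounded below by a constant times $N^{5/2}/k_2^3\asymp N^{-4/5}$. ∎

### Proof of the Proposition

*Step 1: the rows beyond $K$ can be taken Gaussian.* We replace the vectors $g_k$, $K<k\le M$, one at a time. Let $G$ be the resolvent of the current matrix with its $k$-th term deleted, and let $P_k$ project on the first $k$ coordinates. Restoring that term changes $n_\eta$ by
$$\frac1\pi\mathrm{Im}\log(1+b_kg_k^TGg_k)=\zeta_0+\frac1\pi\mathrm{Im}\log(1+\tilde bQ).$$
Here
$$\zeta_0=\frac1\pi\mathrm{Im}\log(1+b_k\mathrm{Tr}\,P_kG),\qquad\tilde b=\frac{b_k}{1+b_k\mathrm{Tr}\,P_kG},\qquad Q=g_k^TGg_k-\mathrm{Tr}\,P_kG .$$

The splitting of $G$ gives $|b_k\mathrm{Tr}\,P_kG|\le N^{-1/3+C\kappa}$. With eqn. (2) it also gives, w.o.p.,

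$$\sup_{x\in J}|\tilde bQ|\le N^{C\kappa}\omega_k,\qquad\omega_k=b_k\Big(1+\frac{\sqrt k}N\Big). \tag{17}$$

These weights satisfy $\sum_{k>K}\omega_k^2\le CN^{3\delta}$ and $\max_{k>K}\omega_k\le CN^{-2/3+2\delta}$.

Expand the logarithm and apply (T). The cubic errors add up to $N^{-2/3+C\kappa}$. The mean of $Q$ vanishes for either law of $g_k$. The covariances of $Q$ and $\bar Q$ at two points $z,z'$ differ between the two laws only by fourth-cumulant terms, bounded by $C\sum_{\ell\le k}|G_{\ell\ell}(z)G_{\ell\ell}(z')|$.

By the Lemma and the splitting of $G$, this sum is at most $N^{-1/5+C\kappa}+Ck/N^2$. Multiplying by $N^{C\delta}b_k^2$ and summing over $k$, we find a total change of at most $N^{-1/5+C\kappa}$.

*Step 2: removal of the small eigenvalues.* Now $H=D+Y^TY$, where $D=N^2h^{(K)}$ and $Y$ has Gaussian rows. W.o.p. $\|Y\|^2\le CN^2/K$.

Split the space into the span of the eigenvectors of $D$ with eigenvalue above $N/10$, and its complement. The former lies in $\mathbb R^K$ and has dimension $N_1\sim10N$. Correspondingly,
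$$D=D_1\oplus D_2,\qquad Y=(A^{1/2}\Xi,\,Y_2),\qquad A=\mathrm{diag}(b_k)_{K<k\le M}.$$
By rotation invariance, given $\mathcal F$, the matrix $\Xi$ is standard Gaussian and independent of $Y_2$.

For $x\in[N/5,5N]$, the second diagonal block of $H-x$ is negative definite. Its Schur complement is $H(x)-x$, where
$$H(x)=D_1+\Xi^TB(x)\Xi,\qquad B(x)=A^{1/2}\big(1+Y_2(D_2-x)^{-1}Y_2^T\big)^{-1}A^{1/2}.$$
By the inertia formula, $\lambda_i(H)>x$ exactly when $\lambda_i(H(x))>x$. So $\lambda_i(H)$ is a fixed point of $x\mapsto\lambda_i(H(x))$. Also $\|H'(x)\|\le C\|Y\|^4/N^2\le CN^2/K^2$. For $x_0$ and $\lambda_i(H)$ in this range we thus have

$$|\lambda_i(H)-\lambda_i(H(x_0))|\le CN^{-2/3+2\delta}\,|\lambda_i(H(x_0))-x_0|. \tag{18}$$

Choose $x_0=N^2/E$ in case (A), and $x_0=\lambda_j(D)+\mathrm{Tr}\,A$ in case (B). Condition on $\mathcal F$ and $Y_2$. The matrix $B=B(x_0)$ lies between $(1\pm CN/K)A$. So its eigenvalues $\beta_i$ satisfy

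$$T:=\sum_i\beta_i^2\asymp N^{3\delta},\qquad\max_i\beta_i\le CN^{-2/3+2\delta},\qquad|\mathrm{Tr}\,B-\mathrm{Tr}\,A|\le CN^{1/3+2\delta}. \tag{19}$$

In law,
$$H(x_0)=D_0+\sum_i\beta_i(\tilde g_i\tilde g_i^T-1),\qquad D_0=D_1+\mathrm{Tr}\,B,$$
with independent standard Gaussian vectors $\tilde g_i\in\mathbb R^{N_1}$. Since $\mathrm{Tr}\,B=o(N)$, Theorem 2 shows that the spectrum of $D_0$ has density $(1+o(1))N^2/x^2$ on all scales above $N^\delta$ in $[N/6,6N]$.

*Step 3: replacement by a GOE matrix.* The matrix $\tilde g\tilde g^T-1$ has the same mean and covariance as a GOE matrix with unit off-diagonal variance. Let $V=\sum_i\beta_iW_i$, where each $W_i$ is independently of one of these two kinds, and one term may be missing.

We first show that $D_0+V$ is regular. For $x\in[N/5,5N]$, put $\Omega=|D_0-x-iN^{4\delta}|^{-1}$. Then $\mathrm{Tr}\,\Omega\le C\log N$ and $\|\Omega\|\le N^{-4\delta}$. The summands of $\Omega^{1/2}V\Omega^{1/2}$ have norm at most $\beta_i\log^4N$ w.o.p. Their matrix variance is at most $2T\|\Omega\|\,\mathrm{Tr}\,\Omega\le CN^{-\delta}\log N$.

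After truncation, the matrix Bernstein inequality [20] gives $\pm V\le\frac12\Omega^{-1}$ w.o.p. The functions $s\mapsto s\pm\frac12|s-x-iN^{4\delta}|$ are increasing. Taking $x=\lambda_i(D_0)$ and using the min–max principle, we obtain

$$|\lambda_i(D_0+V)-\lambda_i(D_0)|\le N^{4\delta}\qquad\text{when }\lambda_i(D_0)\in[N/5,5N]. \tag{20}$$

Hence $D_0+V$ is regular. Eqns. (18)–(20) also show that $\mathcal O(H)=\mathcal O(H(x_0))+O(N^{-1/3+C\delta})$.

Now replace the $W_i$ one at a time. Let $G$ be the resolvent without the $i$-th term. Since $N_1=O(N)$, its trace norm is at most $N^{C\kappa}$. In its eigenbasis, the elements of $W_i$ are at most $\log^2N$ w.o.p. Therefore $|\mathrm{Tr}\,(GW_i)^s|\le N^{Cs\kappa}$ for all $s\ge1$. Restoring the term changes $n_\eta$ by
$$\frac1\pi\mathrm{Im}\,\mathrm{Tr}\log(1+\beta_iGW_i)=\frac1\pi\mathrm{Im}\Big[\beta_i\mathrm{Tr}\,GW_i-\frac{\beta_i^2}2\mathrm{Tr}\,(GW_i)^2\Big]+O(N^{C\kappa}\beta_i^3).$$

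By (T), the mean of $\mathcal O_\eta$ is determined through order $\beta_i^2$ by the first two moments of $W_i$. The total error is $N^{C\kappa}\sum_i\beta_i^3\le N^{-2/3+C\kappa}$. We have thus replaced $H$ by $D_0+\sqrt T\,W$, where $W$ is a GOE matrix with unit off-diagonal variance.

*Step 4: relaxation.* We use the following special case of refs. [12,13]. Let $V_0$ be a deterministic symmetric $N_1\times N_1$ matrix with $\|V_0\|\le N_1^C$. Let $m_0(z)=N_1^{-1}\mathrm{Tr}(V_0-z)^{-1}$, and suppose that
$$\mathrm{Im}\,m_0(x+iy)\asymp1\qquad\text{for }|x|\le N_1^{-1/10},\quad N_1^{-1+2\delta}\le y\le10 .$$
Let $t\asymp N_1^{-1+3\delta}$. Let $m_t$ solve $m_t(z)=m_0(z+tm_t(z))$, and put $\rho_t=\mathrm{Im}\,m_t/\pi$ on the real axis. Then the following hold for $V_0+\sqrt{t/N_1}\,W$.

1. $\rho_t\asymp1$ for $|x|<\frac12N_1^{-1/10}$ ([12], Lemma 3.2).
2. The correlation functions at $0$, rescaled by $N_1\rho_t(0)$, converge to those of $\mathrm{Sine}_1$ against smooth compactly supported test functions ([13], Theorem 2.2).
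3. Suppose $j/N_1$ stays away from $0$ and $1$, and the $j$-th quantile $\gamma_j$ of $\rho_t$ lies in the interval of item 1. Then the $j$-th gap, multiplied by $N_1\rho_t(\gamma_j)$, has the same limit law as a rescaled bulk gap of the GOE ([12], Theorem 2.5). This law is $P_{\rm GOE}$ [21,22].

Take $V_0=(D_0-x_0)/N_1$ and $t=T/N_1$. The density of $D_0$ found in Step 2 verifies the hypothesis. It also gives $\mathrm{Im}\,m_0=\pi(N/x_0)^2+o(1)$ in the stated region when $y\le N_1^{-1/10}$.

By item 1 and the bound $|m_t|\le t^{-1/2}$, the point $x+tm_t(x)$ lies in that region. Hence $\rho_t=(N/x_0)^2+o(1)$. This equals $1+o(1)$ in case (A), and $(j/N)^2+o(1)$ in case (B).

In case (B), $\gamma_j$ is within $2\sqrt t$ of the corresponding quantile of $V_0$, which is $O(N^{-1/2})$ by eqn. (19). So items 2 and 3 apply. Since $\mathrm{Sine}_1$ is invariant under reflection, they prove the Proposition. ∎

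### Proof of Theorem 1

Taking expectations in the Proposition gives the limit in (a), and also (b). The process $\mathrm{Sine}_1$ is determined by its correlation functions, so convergence in law follows. The statistic whose mean is $\Delta_3$ depends continuously on the configuration and is bounded by the squared number of levels in the window. All moments of that number stay bounded, so $\Delta_3$ converges too.

For (c), let $\Sigma$ be the sum of the observables $\mathcal O_\eta$ of type (B) over a set of indices in $[N,2N]$. We bound its conditional variance by the Efron–Stein inequality, using the expansion of Step 1 for the original rows.

Let $\Sigma_k$ be the value of $\Sigma$ when the $k$-th term is deleted and $\zeta_0$ is added to $n_\eta$. It does not depend on $g_k$. By eqn. (17),
$$\Sigma-\Sigma_k=\int_J\phi(x)\,\mathrm{Im}(\tilde bQ)\,dx+O(N^{1+C\kappa}\omega_k^2).$$
Here $\phi$ is independent of $g_k$. It is bounded, because at most two indices $j$ contribute at each $x$.

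The integral is a centered quadratic form in $g_k$. Its $k\times k$ matrix has norm at most
$$Cb_k\sup_\lambda\int_J\frac{dx}{|\lambda-x-i\eta|}\le Cb_k\log N.$$
Therefore
$$\mathbb E\,\mathrm{Var}(\Sigma\,|\,\mathcal F)\le N^{C\kappa}\sum_{k>K}\big(kb_k^2+N^2\omega_k^4\big)\le N^{4/3+C\kappa}.$$

By Chebyshev's inequality, $|\Sigma-\mathbb E[\Sigma|\mathcal F]|\le\varepsilon' N$ outside probability $O(N^{-1/2})$, for any fixed $\varepsilon'>0$. These probabilities are summable along $N=\lfloor(1+\varepsilon)^i\rfloor$.

With the Proposition, it follows that the averages of $F(e_{j+1}-e_j)$ over the successive blocks of this sequence converge almost surely to $\int F\,dP_{\rm GOE}$. Let $\varepsilon\to0$, and let $F$ run through a countable dense set. This proves (c). ∎

## VI. Eigenfunctions

By eqn. (8) and the Borel–Cantelli lemma, the spectral measure of $\ell h$ in the $\ell$-th basis state converges almost surely to a probability measure $\nu$ with

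$$\frac1{tZ(t)}=\frac1{q(t)}=\int\frac{d\nu(y)}{y+t}. \tag{21}$$

The spectral measure gives weight $(d^{(j)}_\ell)^2$ to the point $\ell/e_j$, and $e_j/j\to1$. To prove Theorem 3, it remains to show that $\nu$ has a density $\mathcal P(x)/x$ with the stated properties.

Eqn. (21) continues $Z$ and $\Gamma$ to the cut plane, where

$$(t^2+\Gamma)Z'=-1,\qquad Z\Gamma'=1,\qquad\Gamma(t)=\int\big[t-y\log(1+t/y)\big]\,d\nu(y). \tag{22}$$

Below, $Z(-x)$ and $\Gamma(-x)$ denote values on the lower side of the cut. Wherever these are regular,

$$\mathcal P(x)=\frac{\mathrm{Im}\,Z(-x)}{\pi|Z(-x)|^2},\qquad \mathrm{Im}\,\Gamma(-x)=\pi\int_0^xy\,d\nu(y). \tag{23}$$

For small $x$, insert $t=xe^{-i\pi}$ in eqn. (7). The function $1/q=2-4c_0t^\gamma+\cdots$ is bounded near $0$, so $\nu$ has no atom there, and
$$\mathcal P(x)\sim\frac{4c_0\sin\pi\gamma}\pi\,x^{1+\gamma},\qquad 1+\gamma=\frac{1+\sqrt5}2 .$$

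For large positive $t$, eqn. (5) gives $Z=1+1/t+O(t^{-2})$ and $0\le\Gamma\le t$. Integrate eqn. (22) from there along a large circle. The bounds $|Z-1|\le\frac12$ and $|\Gamma|\le10|t|$ are preserved up to and slightly beyond the cut. They give $Z=1+1/t+O(|t|^{-2})$, and then $\Gamma'=1-1/t+O(|t|^{-2})$.

It follows that $\mathrm{Im}\,\Gamma(-x)\to\pi$. Integrating the first equation of (22) along the cut now gives

$$\mathrm{Im}\,Z(-x)=\int_x^\infty\frac{\mathrm{Im}\,\Gamma(-s)}{|s^2+\Gamma(-s)|^2}\,ds\sim\frac\pi{3x^3}. \tag{24}$$

So $\mathcal P(x)\sim1/(3x^3)$. By eqn. (23), we also have $\int y\,d\nu=1$.

Finally, follow the differential equations along the cut from large $x$ towards $0$. Since $\nu$ has mass arbitrarily close to $0$, eqn. (23) keeps $\mathrm{Im}\,\Gamma$ bounded below on compact subsets of $(0,\infty)$. Eqn. (24) does the same for $\mathrm{Im}\,Z$. Neither $t^2+\Gamma$ nor $Z$ can approach zero, so the solution continues analytically along the whole cut. Hence $\mathcal P$ is analytic and positive, and Theorem 3 is proved. ∎

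The exponents differ from the values $2$ and $-4$ proposed in ref. [2]. The estimate $j^2/\ell^4$ accounts for the single row $k=\ell$. Every row $k\ge\ell$ couples to the $\ell$-th basis state, however, and $\sum_{k\ge\ell}j^2/k^4\sim j^2/(3\ell^3)$ agrees with eqn. (24). For $\ell\ll j$ the coupling is not weak, and the exponent is set by the saddle point of eqn. (6).

## VII. Discussion and Conclusions

The agreement between the RBE and the GOE is exact in the high-energy limit. It requires neither Gaussian matrix elements nor Poisson unperturbed levels. The $\epsilon_k$ may, for instance, be the Dirichlet levels of a disk, scaled to unit mean spacing. For the spacing distribution no ensemble average is needed either: almost every single operator has the Gaudin–Mehta law along its own spectrum. This is the form in which the conjecture of ref. [1] is made for an individual billiard.

The results have limits. They concern the RBE and do not prove that conjecture for an actual domain. We obtain no rate of convergence, and $\Delta_3$ is treated only on windows of fixed length. Theorem 3 describes an average over many levels in the limit $\ell,j\to\infty$. It makes no claim about a fixed low state such as the one displayed in ref. [2]. Whether each high eigenfunction separately follows the profile $\mathcal P$ is left open.
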